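# Thirteen limit cycles in a planar deficiency-one mass-action system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boros and Hofbauer constructed planar deficiency-one mass-action systems with three limit cycles and conjectured that four are possible with three reactions. We construct a reversible planar deficiency-one system with thirteen limit cycles. We also obtain eight under the hypotheses of the Deficiency-One Theorem, five for an irreversible quadrangle, and five for three irreversible reactions.

## 1. Known and new results

We follow the conventions of [1]. A planar mass-action system is a directed graph on finitely many *complexes* $P\in\mathbb R^2$, with positive rate constants on its edges. Its equation is
$$\dot z=\sum_{P\to Q}\kappa_{PQ}\,z^P(Q-P),\qquad z=(x,y)\in\mathbb R_+^2,\qquad z^{(a,b)}=x^ay^b .$$
The reaction vectors $Q-P$ are assumed to span $\mathbb R^2$. The *deficiency* is the number of complexes minus the number of connected components minus 2. A *limit cycle* is an isolated periodic orbit in $\mathbb R_+^2$.

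Boros and Hofbauer [1] proved that three limit cycles can occur at deficiency one, both for an irreversible quadrangle and for a chain of three reactions. From numerical focal values they conjectured that three irreversible reactions can produce four [1, §5.1]. They later found three limit cycles in a mass-conserving deficiency-one network with three species and rank two [2]. The constructions of many limit cycles in [3, 4] do not restrict the deficiency. To my knowledge, three is the best bound previously proved in each class below.

**Theorem.** There are planar mass-action systems of deficiency one of each of the following kinds.

| | Network | Limit cycles | Previously |
|---|---|---|---|
| (a) | three reversible reactions on six complexes | at least **13** | at most 3 known for any planar deficiency-one network |
| (b) | reversible and connected, on four complexes | at least **8** | 3 |
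| (c) | irreversible cycle on four complexes | at least **5** | 3 |
| (d) | three irreversible reactions | at least **5** | 3, with 4 conjectured |

The complexes can be taken in $\mathbb Z_{\ge0}^2$ in (b) and (c), and in $\mathbb Q_{\ge0}^2$ in (a) and (d).

The networks in (b) and (c) satisfy the hypotheses of the Deficiency-One Theorem. Part (d) proves and exceeds the conjectured bound of four. We make no claim that these numbers are optimal.

We perturb Hamiltonians with three terms, for which the Mellin transform of the Melnikov function is an explicit expression in Gamma and digamma functions. The centre used in §§3–4 is due to Dancsó, Farkas, Farkas and Szabó [5]; it is case (iii) in [6]. Mellin transforms of such integrals have been used before, for example in [7, 8].

## 2. Tools

Translating all complexes by one vector multiplies the vector field by a monomial, so it preserves the orbits. We use two published theorems.

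* **Permanence** ([9]; stated for real complexes in [1, §2]). For a weakly reversible planar mass-action system, there is a compact subset of $\mathbb R^2_+$ in which every positive solution eventually stays.
* **Deficiency-One Theorem** [10]. A strongly connected planar system of deficiency one has exactly one positive equilibrium.

Let $X_\varepsilon=X_0+\varepsilon Y+O(\varepsilon^2)$ be an analytic family with $X_0$ Hamiltonian. Suppose that a centre of $X_0$ is surrounded by periodic orbits $\{E=e\}$, $0<e<e_*=\max E$, which bound the discs $\{E>e\}$. Thus small $e$ corresponds to outer orbits. By the Poincaré–Pontryagin theorem, the outward displacement of the first-return map, measured by the Hamiltonian, is analytic and equals
$$\varepsilon M(e)+O(\varepsilon^2),\qquad M(e)=\iint_{E>e}\operatorname{div}Y,$$
locally uniformly in $e$ and in parameters.

Each sign change of the displacement gives a limit cycle. Such sign changes persist under small changes of complexes and rate constants, and under adding reactions with small rate constants. In particular, it suffices to prove (a) and (d) with real complexes.

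For $s>0$, whenever the first integral converges absolutely, Fubini's theorem gives
$$\widehat M(s):=\iint E^s\operatorname{div}Y=s\int_0^{e_*}M(e)\,e^{s-1}\,de .$$
The next lemma is a form of Laguerre's classical rule of signs.

**Lemma 1.** If $s_0<\dots<s_N$ and $(-1)^j\widehat M(s_j)>0$ for all $j$, then there are $e_0<\dots<e_N$ with $(-1)^jM(e_j)>0$. The same holds with all signs reversed. In either case $X_\varepsilon$ has at least $N$ limit cycles for small $\varepsilon>0$.

*Proof.* Suppose there are no such $e_j$. Then $M$ changes sign at $k\le N$ points, and $k<N$ if its first sign is positive. Put $J=\{0,\dots,k\}$ if its first sign is negative, and $J=\{1,\dots,k+1\}$ otherwise.

Choose a nonzero function $g(t)=\sum_{j\in J}c_jt^{s_j}$ vanishing at those $k$ points. By Descartes' rule, these are its only positive zeros, they are simple, and the $c_j$ alternate strictly in sign. Normalise so that $(-1)^jc_j<0$. Then $gM\ge0$, but
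$$\int_0^{e_*} g(t)M(t)\,\frac{dt}{t}=\sum_{j\in J} c_j\frac{\widehat M(s_j)}{s_j}<0,$$
a contradiction. ∎

For a function $\Phi$, we write $\phi_n$ for the coefficient of $u^{-n}$ in its asymptotic expansion as $u\to\infty$.

**Lemma 2.** Let $\Phi(u)$ depend continuously on parameters. Suppose that at some parameter value $\phi_0=\dots=\phi_{N-1}=0\ne\phi_N$ and the map $(\phi_0,\dots,\phi_{N-1})$ is a submersion. Then, after an arbitrarily small change of parameters, $\Phi$ alternates in sign at $N+1$ arbitrarily large points. At the smallest of them it has the sign of $\phi_N$.

*Proof.* Choose a large point where $\Phi$ has the sign of $\phi_N$. Give $\phi_{N-1}$ a very small value of the opposite sign, keeping the earlier coefficients zero. The old sign survives, and the opposite sign occurs at a larger point. Repeat with $\phi_{N-2},\dots,\phi_0$. ∎

We write $(a)_n=\Gamma(a+n)/\Gamma(a)$ for real $n$, and $\psi=\Gamma'/\Gamma$. Recall that $\psi(u+1)=\psi(u)+1/u$ and
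$$\psi(u)=\log u-\frac1{2u}-\frac1{12u^2}+\frac1{120u^4}+O(u^{-6}).\tag{1}$$

## 3. Three irreversible reactions

Let $A>0$, $B>1$ and $c=1/(B+1)$. Put
$$T_1=y^{-A},\qquad T_2=x^{-c}y,\qquad T_3=x^{1-c},\qquad H=T_1+T_2+T_3 .$$
For $n\in\mathbb R^3$ write $T^n=\prod T_j^{n_j}$ and $|n|=\sum n_j$. Then $T^\omega=1$ for $\omega=(1/A,1,1/B)$. Every monomial is $T^k$ for a unique $k$ with $|k|=0$.

In logarithmic coordinates $H$ is strictly convex and proper. Hence $X_0=(-H_y,H_x)$ has a global centre $z_*$, and §2 applies with $E=1/H$. Explicitly, $X_0=\sum v_iz^{P_i}$, where
$$\begin{aligned}P_1&=(0,-A-1),& P_2&=(-c-1,1),& P_3&=(-c,0),\\ v_1&=(A,0),& v_2&=(0,-c),& v_3&=(-1,1-c).\end{aligned}$$
Any field of the form $\sum v_iz^{P_i}$ comes from three reactions $P_i\to P_i+\lambda v_i$ with $\lambda>0$. For small $\lambda$ the six complexes are distinct, so the deficiency is one.

Put $dm=dx\,dy/(xy)$ and $s=1+|\omega|u$, and define
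$$\langle W\rangle(u)=\iint WH^{-s}dm\Big/\iint T_2H^{-s}dm .$$
If $|n|=1$ and all $\omega_ju+n_j>0$, then
$$\langle T^n\rangle=\frac1u\prod_{j=1}^3(\omega_ju)_{n_j}.\tag{2}$$
To see this, insert $\Gamma(s)H^{-s}=\int_0^\infty t^s\exp(-tH)\,dt/t$ and substitute $t_j=tT_j$. This substitution is a linear isomorphism in logarithmic coordinates, and $t^sT^n=\prod t_j^{\omega_ju+n_j}$. Thus $\iint T^nH^{-s}dm$ is a constant times $\prod\Gamma(\omega_ju+n_j)/\Gamma(s)$, which gives (2).

Differentiating (2) in $n$ gives, for $|\gamma|=0$,
$$\langle T_2\log T^\gamma\rangle=\Psi_\gamma(u):=\gamma_1\psi(u/A)+\gamma_2\psi(u+1)+\gamma_3\psi(u/B).$$

Now make the replacements
$$v_1\mapsto v_1+\varepsilon(0,b_1),\qquad v_2\mapsto v_2+\varepsilon(b_2,b_0),\qquad P_2\mapsto P_2+\varepsilon\ell,\tag{3}$$
where $\ell\in\mathbb R^2$. The first-order term $Y$ satisfies
$$xy\operatorname{div}Y=(b_0-c\ell_2)T_2-(A+1)b_1\frac{T_1T_3}{T_2}-(c+1)b_2\frac{T_2^2}{T_3}-cT_2\log z^\ell .$$
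By (2),
$$\langle T_1T_3/T_2\rangle=\frac{u}{AB(u-1)},\qquad \langle T_2^2/T_3\rangle=\frac{B(u+1)}{u-B}.$$
So for $u>B$ the transform $\widehat M$ is, up to a positive factor,
$$\Phi(u)=\alpha_0+\frac{\alpha_1}{u-1}+\frac{\alpha_2}{u-B}+\Psi_\gamma(u),\qquad|\gamma|=0.\tag{4}$$
The map $(b,\ell)\mapsto(\alpha,\gamma)$ is a linear isomorphism, so every function (4) occurs.

**Proof of (d).** Take $B=2$ and $A\ne2$. Put $g_n=\gamma_1A^n+\gamma_2(-1)^n+\gamma_32^n$ and $Z=A^2+A$. Then $g_1,g_2$ are coordinates on the plane $|\gamma|=0$. Reducing $t^4$ modulo $(t-A)(t+1)(t-2)$ gives
$$g_4=(Z+3)g_2-(Z-2)g_1 .$$
The coefficient $\phi_0$ is controlled freely by $\alpha_0$. By (1),
$$\phi_1=\alpha_1+\alpha_2-\frac{g_1}2,\qquad \phi_2=\alpha_1+2\alpha_2-\frac{g_2}{12},\qquad \phi_3=\alpha_1+4\alpha_2,$$
$$\phi_4=\alpha_1+8\alpha_2+\frac{g_4}{120},\qquad \phi_5=\alpha_1+16\alpha_2 .$$
Fix $\alpha_2=1$. The equations $\phi_0=\dots=\phi_3=0$ form a nonsingular linear system in $\alpha_0,\alpha_1,g_1,g_2$. Its solution has $\alpha_1=-4$, $g_1=-6$ and $g_2=-24$, and hence
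$$\phi_4=\tfrac3{20}(22-Z),\qquad\phi_5=12 .$$
This $\phi_4$ has a simple zero at $A=(\sqrt{89}-1)/2$. Lemma 2 applies there with $N=5$, and Lemma 1 gives five limit cycles. ∎

## 4. Three reversible reactions: proof of (a)

Let $v_i,P_i$ be perturbed as in (3). For positive $\rho_i,\lambda_i,K$, consider
$$X_\varepsilon=\sum_{i=1}^3v_iz^{P_i}\bigl(1-\varepsilon\rho_iz^{q_i}\bigr),\qquad q_i=\lambda_i\operatorname{diag}(1,K)\,v_i.\tag{5}$$
For $\varepsilon>0$, in the variables $(x,Ky)$, this is a mass-action system for the network $P_i\rightleftharpoons P_i+q_i$, $i=1,2,3$.

At $\varepsilon=0$ we have $q_1=(\xi,0)$, $q_2=(0,-\eta)$ and $q_3=(-\sigma,\tau)$. The positive numbers $\xi,\eta,\sigma,\tau$ can be prescribed freely, and we use them as parameters in place of $\lambda_1,\lambda_2,\lambda_3,K$. Adding the divergences of the reverse reactions to (4) gives, for large $u$,
$$\Phi=\alpha_0+\frac{\alpha_1}{u-1}+\frac{\alpha_2}{u-B}+\Psi_\gamma-\sum_{i=1}^3\rho_iR_i,$$
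where
$$R_1=A\xi\,\langle T_1x^\xi\rangle,\qquad R_2=c(\eta-1)\langle T_2y^{-\eta}\rangle,$$
$$R_3=\bigl\langle\bigl((c+\sigma)T_2+(1-c)\tau T_3\bigr)x^{-\sigma}y^\tau\bigr\rangle .$$

### Step 1. A point where Φ vanishes identically

Define $k_1,k_2,k_3\in\mathbb R^3$, with $|k_i|=0$, by $x^\xi=T^{k_1}$, $y^{-\eta}=T^{k_2}$ and $x^{-\sigma}y^\tau=T^{k_3}$. Take
$$A=3,\quad B=4,\quad \xi=\tfrac{19}5,\quad\eta=19,\quad\sigma=\tfrac15,\quad\tau=4 .$$
At $\varepsilon=0$ the network is
$$(0,-4)\rightleftharpoons(\tfrac{19}5,-4),\qquad(-\tfrac65,1)\rightleftharpoons(-\tfrac65,-18),\qquad(-\tfrac15,0)\rightleftharpoons(-\tfrac25,4).$$
It and all nearby networks have deficiency $6-3-2=1$.

Here $k_1=(-1,-3,4)$, $k_2=(5,-4,-1)$ and $k_3=(-1,1,0)$. By (2), $R_i$ is a positive constant multiple of the function $f_i$ below.

| Function | Residue at 2 | Residue at 3 |
|---|---|---|
| $f_1=\dfrac{(u+4)(u+8)(u+12)}{(u-1)(u-2)(u-3)}$ | $-840$ | $1155/2$ |
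| $f_2=\dfrac{(u+3)(u+6)(u+9)(u+12)}{(u-1)(u-2)(u-3)(u-4)}$ | $3080$ | $-4860$ |
| $f_3=\dfrac{3u+1}{u-3}$ | $0$ | $10$ |

In $44f_1+12f_2+3291f_3$ the poles at 2 and 3 cancel. This function therefore has the form $\alpha_0+\alpha_1/(u-1)+\alpha_2/(u-4)$. Consequently $\Phi\equiv0$ for $\gamma=0$, a suitable $\alpha$, and suitable **positive** $\rho_1,\rho_2,\rho_3$.

Fix $\rho_1$. We vary the thirteen parameters
$$\pi=(\alpha_0,\alpha_1,\alpha_2,\gamma_1,\gamma_3,\rho_2,\rho_3,A,B,\xi,\eta,\sigma,\tau)$$
near the point $\pi_0$ just found.

### Step 2. The thirteen partial derivatives of Φ are linearly independent

Let a dot denote a directional derivative at $\pi_0$, and suppose $\dot\Phi\equiv0$. We show that the direction is zero.

For integer $n$, the difference $\psi(a+n)-\psi(a)$ is rational in $a$. Since the $k_i$ are integer vectors and $\gamma=0$ at $\pi_0$, differentiating (2) gives
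$$\dot\Phi=\sum_{j=1}^3\Bigl(\dot\gamma_j-\sum_{i=1}^3\rho_i\dot k_{ij}R_i(u)\Bigr)\psi(\omega_ju)+\text{a rational function}.$$
The identity $\dot\Phi=0$ extends meromorphically to $\mathbb C$. The three digamma factors are $\psi(u/3)$, $\psi(u)$ and $\psi(u/4)$.

At large negative integers coprime to 12, only $\psi(u)$ has a pole. Its rational coefficient therefore has infinitely many zeros and vanishes identically. Using negative odd multiples of 3, the coefficient of $\psi(u/3)$ vanishes in the same way. Then so does the coefficient of $\psi(u/4)$.

The functions $1,f_1,f_2,f_3$ are linearly independent, as their poles at $4$, $1$ and $3$ show in turn. Hence $\dot\gamma=0$ and all $\dot k_i=0$.

Since $T^{k_1}$ does not involve $y$, we have $A=k_{12}/k_{11}$. Since $T^{k_2}$ does not involve $x$, we have $B=k_{22}/k_{23}$. Thus $\dot A=\dot B=0$, and then $\dot\xi=\dot\eta=\dot\sigma=\dot\tau=0$. What remains is
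$$\dot\alpha_0+\frac{\dot\alpha_1}{u-1}+\frac{\dot\alpha_2}{u-4}-\dot\rho_2R_2-\dot\rho_3R_3=0 .$$
The pole at 2 gives $\dot\rho_2=0$, and the pole at 3 gives $\dot\rho_3=0$. Finally $\dot\alpha=0$.

### Step 3. Thirteen periodic orbits

Put $W=xy\operatorname{div}Y$, and write the Melnikov function as $M_\pi(h)=\iint_{H<h}W\,dm$. Injectivity of the Mellin transform gives $M_{\pi_0}\equiv0$. By the coarea formula,
$$\dot M(h)=\iint_{H<h}\dot W\,dm-\frac d{dh}\iint_{H<h}W\dot H\,dm .$$
Therefore, for large $s$,
$$s\int_{\min H}^\infty\dot M(h)\,h^{-s-1}dh=\iint\bigl(\dot WH^{-s}-sW\dot HH^{-s-1}\bigr)dm .$$
The right side is the derivative of $\iint WH^{-s}dm$. Because $\Phi\equiv0$ at $\pi_0$, it equals $\dot\Phi(u)\iint T_2H^{-s}dm$.

By Step 2, the thirteen partial derivatives of $M_\pi$ at $\pi_0$ are thus linearly independent functions of $h$. Choose $h_1<\dots<h_{13}$ at which their evaluation matrix is invertible.

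Let $\varepsilon\,d(h,\pi,\varepsilon)$ be the displacement of (5), for $h\in[h_1,h_{13}+1]$. Then $d$ is analytic and $d(h,\pi,0)=M_\pi(h)$. The implicit function theorem gives parameters $\pi(\varepsilon)\to\pi_0$ such that
$$d(h_j,\pi(\varepsilon),\varepsilon)=0,\qquad j=1,\dots,13.\tag{6}$$
We must exclude the possibility that $d$ vanishes identically in $h$. In Steps 4 and 5 we take $\pi=\pi(\varepsilon)$ with $\varepsilon>0$ small.

### Step 4. Equilibria with nonnegative divergence tend to $z_*$ as $\varepsilon\to0$

Write the unique linear relation among the $v_i$ as $\sum\beta_iv_i=0$, normalised so that $\beta\to(\frac13,4,1)$. Put $\theta_i=\varepsilon\rho_iz^{q_i}$. At an equilibrium there is a real $t$ with
$$z^{P_i}(1-\theta_i)=t\beta_i,\qquad i=1,2,3 .$$
With $l_i=\beta_i/\lambda_i>0$ we have $\sum l_iq_i=0$, so $\prod\theta_i^{l_i}=\prod(\varepsilon\rho_i)^{l_i}<1$. Some $\theta_i$ is therefore less than 1. Hence $t>0$, and all $\theta_i<1$. Since the $q_i$ positively span the plane, these inequalities give $|\log x|+|\log y|=O(\log(1/\varepsilon))$.

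Put $\mu_i=\theta_i/(1-\theta_i)>0$, so that
$$z^{P_i}=t\beta_i(1+\mu_i).\tag{7}$$
Since $P_2-P_3=(-1,1)+O(\varepsilon)$, we obtain
$$y/x=(1+o(1))\,z^{P_2-P_3}\le5(1+\mu_2).$$

Differentiating (5) at the equilibrium gives
$$\operatorname{div}X_\varepsilon=t\Bigl(\frac{a_1}x+\frac{a_2}y\Bigr),\qquad a_j=\sum_i\beta_iv_{ij}(P_{ij}-\mu_iq_{ij}).$$
As affine functions of $\mu$, the quantities $a_1$ and $a_2$ converge coefficientwise to
$$\tfrac15-\tfrac{19}5\mu_1-\tfrac15\mu_3\qquad\text{and}\qquad-\tfrac45-\tfrac{76}5\mu_2-\tfrac{16}5\mu_3 .$$
Moreover $v_{ij}q_{ij}\ge0$ holds exactly, by the definition of $q_i$. So for small $\varepsilon$,
$$a_1\le\tfrac14-\tfrac16(\mu_1+\mu_3),\qquad a_2<-15\mu_2 .$$

Suppose the divergence is nonnegative. Then $a_1>0$, which bounds $\mu_1$ and $\mu_3$. Also $15\mu_2<a_1y/x\le\frac54(1+\mu_2)$, which bounds $\mu_2$. The $P_i$ are not collinear, so (7) confines $z$ to a compact subset of $\mathbb R_+^2$ independent of $\varepsilon$. On that set $X_\varepsilon$ converges uniformly to $X_0$, whose only zero is $z_*$. This proves the claim.

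### Step 5. The displacement is not identically zero

Let $C$ be the periodic orbit through $h_1$. By Step 4 we may fix $\varepsilon$ so small that every equilibrium outside $C$ has negative divergence.

Suppose $d(\cdot,\pi(\varepsilon),\varepsilon)\equiv0$. Then the family $\mathcal F$ of non-isolated periodic orbits surrounding $C$ is nonempty, and its members are nested. Let $U$ be the union of their interiors. By permanence, $\overline U$ is compact in $\mathbb R_+^2$.

By analyticity of return maps, each member of $\mathcal F$ has a neighbourhood filled with members of $\mathcal F$. So it lies in $U$ and has multiplier 1. In particular, the time average of the divergence along it is zero.

Choose $C_n\in\mathcal F$ whose interiors increase to $U$. A periodic orbit meeting $\partial U$ would be a limit of the $C_n$. It would then belong to $\mathcal F$ and lie in the open set $U$, which is impossible.

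The normalised time measures on the $C_n$ have a weakly convergent subsequence. Its limit is an invariant probability measure on $\partial U$, with respect to which the divergence has mean zero. By Poincaré recurrence, almost every point is recurrent. Recurrent points of a planar flow are equilibria or periodic points, so the measure is concentrated on equilibria outside $C$. The divergence is negative at all of these, a contradiction.

### Step 6. Conclusion

By Step 5 and analyticity, $d(h_{14},\pi(\varepsilon),\varepsilon)\ne0$ for some $h_{14}\in(h_{13},h_{13}+1)$. For small $\varepsilon$, the map
$$\pi\mapsto\bigl(d(h_j,\pi,\varepsilon)\bigr)_{j=1}^{13}$$
is a local diffeomorphism at $\pi(\varepsilon)$, and it vanishes there by (6). A small change of $\pi$ therefore makes $d$ alternate strictly in sign at $h_1,\dots,h_{14}$. This gives thirteen limit cycles. ∎

## 5. Four complexes

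The notation in this section is independent of §§3–4.

### 5.1 Perturbing a Lotka–Volterra centre

Identify $\mathbb R^2$ with $\mathbb C$, and let a central dot denote the real inner product. For $0<a<b$ and $\zeta\in\mathbb C\setminus\{0\}$, put
$$p_0=\zeta,\qquad p_1=(1+ia)p_0,\qquad p_2=(1-ib)p_1,$$
$$p_3=p_0+j(p_1-p_0)+k(p_2-p_0).$$
Then $p_0=p_1/A+p_2/B$, where
$$A=\frac{b(1+a^2)}{b-a},\qquad B=\frac{b(1+a^2)}a .$$
Every pair $A,B>0$ with $\sigma:=1-1/A-1/B>0$ arises from exactly one pair $(a,b)$.

For $w\in\mathbb R^2$ put $T_n=\exp(p_n\cdot w)$ and $H=T_0-T_1-T_2$. The Hamiltonian field of $H$ is
$$X_0=i\nabla H=\frac{p_1-p_0}a\,T_0+\frac{p_2-p_1}b\,T_1-ip_2T_2 .$$
We use two configurations.

* **(Q)** $(a,b,j,k)=(1,3,-8,0)$. Then $(A,B)=(3,6)$ and $-ip_2=\frac23(p_3-p_2)$.
* **(I)** $j<0$ and $j+k>1$. Then $p_2$ is interior to the triangle $p_0p_1p_3$. Hence $-ip_2$ is a positive combination of the vectors $p_n-p_2$, $n=0,1,3$.

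For $\rho>0$ put $G=X_0+\varepsilon\rho(p_0-p_3)T_3$, and consider
$$\dot w_1=e^{-\varepsilon(\kappa_0+\kappa_1w_1)}G_1,\qquad\dot w_2=e^{-\varepsilon\kappa_2w_2}G_2 ,\tag{8}$$
where $\kappa_0,\kappa_1,\kappa_2$ are real. If $\varepsilon>0$ and $\kappa_1\kappa_2\ne0$, substitute
$$x=(\varepsilon\kappa_1)^{-2}e^{\varepsilon(\kappa_0+\kappa_1w_1)},\qquad y=(\varepsilon\kappa_2)^{-2}e^{\varepsilon\kappa_2w_2}.$$
Then $\dot x=G_1/(\varepsilon\kappa_1)$ and $\dot y=G_2/(\varepsilon\kappa_2)$. This is a mass-action system with the four complexes
$$\Bigl(\frac{\operatorname{Re}p_n}{\varepsilon\kappa_1},\ \frac{\operatorname{Im}p_n}{\varepsilon\kappa_2}\Bigr),\qquad n=0,1,2,3.\tag{9}$$
It is strongly connected and has deficiency one. In case (Q) it is an irreversible 4-cycle.

**Lemma 3.** In case (Q) or (I), let $\delta>0$ and $\gamma_0+\gamma_1+\gamma_2=0$. Suppose that
$$\Phi(u)=\alpha_0+\frac{\alpha_1}u+\gamma_0\psi(u)+\gamma_1\psi(u/A)+\gamma_2\psi(u/B)-\delta\,\frac{(u/A)_j(u/B)_k}{(u)_{j+k}}\tag{10}$$
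alternates in sign at $N+1\ge2$ points $u>\max(1/\sigma,-jA)$. Then some system with four complexes in $\mathbb Z^2_{\ge0}$ has at least $N$ limit cycles. It has at least $N+1$ if $\Phi$ is positive at the smallest of the points. Its network is an irreversible 4-cycle in case (Q), and the complete reversible network in case (I).

*Proof.* Put $U=T_1/T_0$ and $V=T_2/T_0$. Then
$$H=U^{1/(\sigma A)}V^{1/(\sigma B)}(1-U-V).$$
On the triangle $\{H>0\}$, the function $\log H$ is strictly concave in $(U,V)$ and tends to $-\infty$ at the boundary. So §2 applies with $E=H$.

Put $u=(s+1)/\sigma$ and $\langle W\rangle=\iint WH^sdw\big/\iint T_0H^sdw$, integrating over $\{H>0\}$. The measure $dw$ is a constant multiple of $dU\,dV/(UV)$, so Dirichlet's integral gives
$$\langle T_0U^jV^k\rangle=\frac{(u/A)_j(u/B)_k}{(u)_{j+k}}\tag{11}$$
for all real $j>-u/A$ and $k>-u/B$.

With subscripts on $H$ denoting derivatives in $w$, the first-order term of (8) satisfies
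$$\operatorname{div}Y=\kappa_1H_2-\kappa_2H_1+(\kappa_0+L)H_{12}+\rho\,\bigl((p_0-p_3)\cdot p_3\bigr)\,T_3,$$
where $L=\kappa_1w_1-\kappa_2w_2$.

The first two terms contribute nothing, because $\langle\nabla H\rangle=p_0-p_1/A-p_2/B=0$.

For the last term, note that $p_0\cdot p_3=(1+kab)|p_0|^2\ge|p_0|^2$ and $p_3\ne p_0$. Hence $(p_0-p_3)\cdot p_3<0$. Since $T_3=T_0U^jV^k$, this term gives the last term of (10), with any prescribed $\delta>0$.

For the remaining term, choose $\kappa_1,\kappa_2$ so that $L=\gamma_1\log U+\gamma_2\log V$. We have $H_{12}=d_0T_0-d_1T_1-d_2T_2$ with $d_n=\frac12\operatorname{Im}p_n^2$. Differentiating (11) in its exponents yields
$$\langle(\kappa_0+L)H_{12}\rangle=D\bigl(\kappa_0+\gamma_0\psi(u)+\gamma_1\psi(u/A)+\gamma_2\psi(u/B)\bigr)+\frac{\gamma_0D-D'}u,$$
where $D=d_0-d_1/A-d_2/B$ and $D'=\sum_{n=0}^2\gamma_nd_n$.

Both $D$ and $D'$ are real linear functionals of $\zeta^2$. If they are independent, choose $\zeta$ with $D=1$ and $\gamma_0-D'=\alpha_1$, and take $\kappa_0=\alpha_0$. Then $\langle\operatorname{div}Y\rangle=\Phi$.

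At $(a,b)=(1,3)$, the numbers $d_0,d_1$ are linear coordinates for $\zeta^2$, and $d_2=12d_0-8d_1$. Hence
$$D=d_1-d_0,\qquad D'=(\gamma_0+12\gamma_2)d_0+(\gamma_1-8\gamma_2)d_1 .$$
Their determinant is $-3\gamma_2$. By analyticity, independence can therefore be achieved by an arbitrarily small change of $\gamma$ in case (Q), and of $(a,b,\gamma)$ in case (I). Such a change preserves the finitely many strict signs.

By a further small change, make $\zeta\in\mathbb Q(i)$, make $a,b,j,k$ rational, and make $\kappa_1,\kappa_2$ nonzero rationals. Take $1/\varepsilon$ to be a large, sufficiently divisible integer. Then the complexes (9) are integral, and Lemma 1 gives $N$ limit cycles. In case (I), add all missing reactions with sufficiently small rate constants. Translate the complexes into $\mathbb Z^2_{\ge0}$.

Finally, suppose that the first sign of $\Phi$ is positive. By Lemma 1, the displacement is outward at a point outside the $N$ cycles. The forward orbit of this point stays outside them, and it is relatively compact by permanence. The unique equilibrium lies inside them. By the Poincaré–Bendixson theorem the orbit tends to a further periodic orbit, which is isolated by analyticity. ∎

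Put $g_n=\gamma_0+\gamma_1A^n+\gamma_2B^n$. By (1), the digamma part of (10) equals
$$\text{const}-\frac{g_1}{2u}-\frac{g_2}{12u^2}+\frac{g_4}{120u^4}+O(u^{-6}).\tag{12}$$
If $A\ne B$, then $g_2,g_4$ are coordinates on the plane $\sum\gamma_n=0$. So $\alpha_0,\alpha_1,g_2,g_4$ control $\phi_0,\phi_1,\phi_2,\phi_4$ freely. They do not affect $\phi_3$ or $\phi_5$.

### 5.2 Proof of (c)

In case (Q), the last term of (10) is $-3^8\delta F$, where
$$F(u)=\prod_{l=1}^8\frac{u-l}{u-3l}=\prod_{l=1}^8\Bigl(1+\frac{2l}{u-3l}\Bigr).$$
All coefficients of $F$ in powers of $1/u$ are positive, and $F\to+\infty$ as $u\downarrow24$.

Fix $g_4=120$. For each $\delta\ge0$, choose $\alpha_0,\alpha_1,g_2$ so that $\phi_0=\phi_1=\phi_2=0$. At $\delta=0$ we have $\Phi=u^{-4}+O(u^{-6})$, so $\Phi(u_1)>0$ for some $u_1>24$. Fix $\delta>0$ so small that this inequality persists.

Now $\Phi(u_0)<0$ for some $u_0\in(24,u_1)$, and $\phi_3<0$. Lemma 2 with $N=3$ supplies four further points beyond $u_1$, with signs $-,+,-,+$. Thus $\Phi$ alternates at six points, and Lemma 3 gives five limit cycles. ∎

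### 5.3 Proof of (b)

We first study (10) with $j=0$ and $\delta=B^k$. Its last term is then $-F$, where $F=B^k(u/B)_k/(u)_k$. Note that $F$ does not depend on $A$.

**The expansion of $F$.** Put $m=2k-1$, $S=(m^2-1)/8$ and $t=(B+1)/(B-1)$. Stirling's series gives
$$\log F\sim\sum_{n\ge1}\frac{(-1)^{n-1}(B^n-1)S_n}{n\,u^n}.$$
Here $S_n$ is the polynomial in $k$ equal to $\sum_{l=0}^{k-1}l^n$ at positive integers:
$$S_1=S,\quad S_2=\frac{Sm}3,\quad S_3=S^2,\quad S_4=\frac{Sm(6S-1)}{15},\quad S_5=\frac{S^2(4S-1)}3 .$$
Write $F\sim\sum r_n(B-1)^nu^{-n}$. Then $r_0=1$ and
$$n\,r_n=\sum_{l=1}^n(-1)^{l-1}\,\frac{(t+1)^l-(t-1)^l}{2^l}\,S_l\,r_{n-l}.\tag{13}$$
In particular,
$$r_1=S,\qquad r_2=\frac{S(3S-tm)}6,\qquad r_3=\frac{S^2}{48}\bigl((m-2t)(m-6t)+3\bigr).$$

Consider the arc
$$t=\frac{\nu+3}{4\sqrt\nu},\qquad m=\frac{3(\nu+1)}{2\sqrt\nu},\qquad\frac19\le\nu\le\frac14 .$$
On it $\frac52\le B\le\frac{21}5$, $\frac{19}8\le k\le3$, and $S=(9\nu^2+14\nu+9)/(32\nu)$. Since $m-2t=\sqrt\nu$ and $m-6t=-3/\sqrt\nu$, we have
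$$r_3=0,\qquad \partial r_3/\partial k\ne0 .$$

Put $Q=S(1-\nu)^2(9-\nu)/(5\cdot2^{18}\nu^3)>0$. Substitution into (13) gives
$$r_2=-\frac{S(1-\nu)(5\nu+3)}{64\nu},\qquad r_4=Q\,(117\nu^3+25\nu^2+15\nu+99),$$
$$r_5=-SQ\,(21\nu^3-103\nu^2-273\nu+99).$$
The last cubic exceeds $99-\frac{273}4-\frac{103}{16}>0$. By (12), along the whole arc,
$$\phi_3=0,\qquad\phi_5=-(B-1)^5r_5>0 .$$

**Two initial signs.** Take $\gamma_1=0$, so that $\Phi$ does not depend on $A$ and $g_4=(B^2+1)g_2$. Choose $\alpha_0,\alpha_1,\gamma_2$ so that $\phi_0=\phi_1=\phi_2=0$. Then
$$\phi_4=-(B-1)^4\Bigl(\frac{t^2+1}{20}\,r_2+r_4\Bigr).$$
At $\nu=\frac19$ we have $t=\frac73$, $r_2=-\frac43$ and $r_4=\frac{32}{27}$, so $\phi_4<0$. At $\nu=\frac14$ we have $t=\frac{13}8$, $r_2<-0.32$ and $r_4<0.042$, so $\phi_4>0$.

Let $\nu_*$ be the smallest zero of $\phi_4$ on the arc. There $\Phi=\phi_5u^{-5}+O(u^{-6})$, so $\Phi(u_0)>0$ for some $u_0>2$. Fix $\nu$ slightly less than $\nu_*$. Then still $\Phi(u_0)>0$, while $\phi_4<0$. Hence $\Phi(u_1)<0$ for some $u_1>u_0$.

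**Cancelling $\phi_4$ while keeping these signs.** Put $\chi(u)=\psi(u)-\log u+1/(2u)$ and
$$\Theta_A(u)=\chi(u/A)-\chi(u)-\frac{A^2-1}{B^2-1}\bigl(\chi(u/B)-\chi(u)\bigr).$$
Adding a multiple of $\Theta_A$ to $\Phi$ preserves the form (10). For fixed $A$, by (1),
$$\Theta_A(u)=\frac{(A^2-1)(A^2-B^2)}{120}\,u^{-4}+O(u^{-6}).$$
For fixed $u$, on the other hand, $\Theta_A(u)=O(A^2)$ as $A\to\infty$. The multiple of $\Theta_A$ that cancels $\phi_4$ therefore changes $\Phi(u_0)$ and $\Phi(u_1)$ by only $O(A^{-2})$.

Fix $A>B$ so large that both signs survive and $1/\sigma<2$. The latter is possible because $B\ge\frac52$. We now have
$$\Phi(u_0)>0>\Phi(u_1),\qquad\phi_0=\dots=\phi_4=0,\qquad\phi_5>0 .$$

**Unfolding.** By (12) and $\partial r_3/\partial k\ne0$, the map
$$(\alpha_0,\alpha_1,g_2,g_4,k)\mapsto(\phi_0,\dots,\phi_4)$$
is a local diffeomorphism at this point. Lemma 2 with $N=5$ supplies six further points beyond $u_1$, with alternating signs beginning with $+$.

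Thus $\Phi$ alternates at eight points and is positive at the smallest. These signs persist when $j=0$ is replaced by a negative number close to zero. Since $k>2$, we are then in case (I), and Lemma 3 gives $7+1=8$ limit cycles. ∎

## References

1. B. Boros, J. Hofbauer, *Oscillations in planar deficiency-one mass-action systems*, arXiv:2103.00972.
2. B. Boros, J. Hofbauer, *Limit cycles in mass-conserving deficiency-one mass-action systems*, Electron. J. Qual. Theory Differ. Equ. 2022, No. 42.
3. R. Erban, H.-W. Kang, *Chemical systems with limit cycles*, arXiv:2211.05755.
4. G. Craciun, R. Erban, *Planar chemical reaction systems with algebraic and non-algebraic limit cycles*, J. Math. Biol. 90 (2025), 64.
5. A. Dancsó, H. Farkas, M. Farkas, G. Szabó, *Investigations into a class of generalized two-dimensional Lotka–Volterra schemes*, Acta Appl. Math. 23 (1991), 103–127.
6. B. Boros, J. Hofbauer, G. Regensburger, S. Müller, *The center problem for the Lotka reactions with generalized mass-action kinetics*, arXiv:1702.00707.
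7. D. Novikov, *On limit cycles appearing by polynomial perturbation of Darbouxian integrable systems*, Geom. Funct. Anal. 18 (2009), 1750–1773.
8. S. Tanabé, *Period integrals associated to an affine Delsarte type hypersurface*, arXiv:1805.11708.
9. G. Craciun, F. Nazarov, C. Pantea, *Persistence and permanence of mass-action and power-law dynamical systems*, SIAM J. Appl. Math. 73 (2013), 305–329.
10. M. Feinberg, *The existence and uniqueness of steady states for a class of chemical reaction networks*, Arch. Rational Mech. Anal. 132 (1995), 311–370.
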